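\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{{\rm\bf Remark}}[section]
\numberwithin{equation}{section}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\mm}{\mathsf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ul}{\underline I}
\newcommand{\ol}{\overline I}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[LDP with a discontinuous spectral density]
{Large deviations principle for the empirical process with a discontinuous or unbounded spectral density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donsker and Varadhan proved the process level large deviations principle (LDP) for stationary Gaussian sequences with a continuous spectral density, and Bryc and Dembo showed that it can fail without continuity. We prove the LDP for every sub-Gaussian moving average whose transfer function has one-sided limits everywhere. For a Gaussian sequence whose spectral density has one-sided limits and is bounded away from zero, the Donsker--Varadhan formula gives the rate function if and only if no finite sum of upward jump points vanishes modulo $2\pi$. For a bounded density which is continuous off the origin, the LDP holds if and only if the normalized variance of the partial sums converges. We also prove the weak LDP under long memory, and show that oscillation at one pair of nonzero frequencies can destroy the LDP.
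\end{abstract}

\maketitle

\section{Introduction}

The empirical process of a stationary sequence records all of its local statistics, so a large deviations principle for it contains the corresponding results for all bounded continuous local functionals. Linear processes are among the basic non-Markovian models for which such a principle is known. We consider the moving average
\begin{equation}\label{model}
X_k=(A\xi)_k=\sum_{l\in\zz}a_l\xi_{k-l},\qquad A(\lambda)=\sum_{l\in\zz}a_le^{-il\lambda},
\end{equation}
where $(\xi_k)$ is centered and i.i.d.\ with variance one, and $(a_l)\in\ell^2(\zz)$ is real. Its spectral density on $\TT=\rr/2\pi\zz$ is $f=|A|^2$. Every centered stationary Gaussian sequence with a spectral density has this form in law, with $A=\sqrt f$. The empirical process is
$$
R_n(X)=\frac1n\sum_{k=1}^n\delta_{\theta^k(X1_{[1,n]})},
$$
where $\theta$ is the shift on $\rr^\zz$. Two questions arise: whether $R_n(X)$ satisfies the LDP at speed $n$, and what its rate function is.

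In the Gaussian case, Donsker and Varadhan \cite{DV} answered both questions for continuous $f$ with $\int\log f>-\infty$. Steinberg and Zeitouni \cite{SZ} treated fields with a continuous positive density, and Baxter and Jain \cite{BJ} proved the LDP for sequences under continuity alone. Bryc and Dembo \cite{BD} obtained the continuous time analogue, and showed that the LDP may fail when $f$ is discontinuous. For unbounded densities, weak LDPs are known when the covariance is the Green function of a random walk; see Bolthausen and Deuschel \cite{BoD} and Caputo and Deuschel \cite{CD}.

In the non-Gaussian case, Wu \cite{Wu} proved the LDP for a continuous transfer function under Gaussian integrability of $\xi_0$. Partial sums of moving averages with long memory were studied by Ghosh and Samorodnitsky \cite{GS}.

These results leave open which discontinuities are compatible with the LDP. To our knowledge the answer was unknown even for the ideal low-pass filter $A=1_{[-a,a]}$. A discontinuous $A$ is not a uniform limit of finite filters, and frequencies within $1/n$ of a discontinuity carry energy of order $n$ on events of exponentially small probability. They create an interaction between sites at distance of order $n$.

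Our purpose is to settle this problem for jump discontinuities, for bounded densities with an arbitrary singularity at the origin, and for the usual Gaussian long memory models. For jumps we cut the filter at a lag $m=\delta n$. Truncation at a growing lag, combined with blocks and exponential approximation, was used for moderate deviations near a unit root in \cite{MWY}. Here the remainder is not negligible. It is a sum of Hilbert transforms of macroscopic profiles, and we exploit its invariance under dilations. Section 2 contains the results and their applications, and Section 3 collects the tools. The proofs occupy Sections 4--7 and the Appendix.

\section{Main results}

\subsection{Assumptions}
Let $\mathcal M$ be the space of probability measures on $\rr^\zz$ with the weak topology, and let $\mm$ be normalized Lebesgue measure on $\TT$. Every LDP below has speed $n$. A \emph{weak} LDP has the upper bound for compact sets only. We always assume that $\ee e^{\alpha\xi_0^2}<\infty$ for some $\alpha>0$, and we use the following conditions.
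\begin{enumerate}
\item The function $A$ has finite one-sided limits at every point of $\TT$.
\item The sequence $X$ is Gaussian, and $f$ has finite one-sided limits at every $\lambda\ne0$.
\item There is a continuous nonincreasing $\varphi:(0,\pi]\to(0,\infty)$ such that $\varphi(0+)=\infty$, $t^2\varphi(t)$ is nondecreasing, and $f(\lambda)+1\asymp\varphi(|\lambda|)$ for $0<|\lambda|\le\pi$.
\end{enumerate}
Under (2), let $f^*(\lambda)$ and $f_*(\lambda)$ be the essential upper and lower limits of $f$ at $\lambda$. They are upper and lower semicontinuous respectively, and both equal $f$ outside a countable set. Put
$$
U=\{u\in\TT\setminus\{0\}:f(u+)>f(u-)\}.
$$
Since $f$ is even, $U\cap(-U)=\emptyset$ and the downward jumps form the set $-U$. We call $f$ \emph{resonant} if
$$
u_1+\dots+u_r=0\pmod{2\pi}
$$
for some $r\ge1$ and some $u_1,\dots,u_r\in U$, repetitions being allowed. We also put $v_n=n^{-1}{\rm Var}(X_1+\dots+X_n)$.

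For a stationary $Q\in\mathcal M$ with $\ee_Q\omega_0^2<\infty$, let $h(Q)\in[-\infty,\infty)$ be its differential entropy rate. Define its spectral measure $G_Q$ by $\ee_Q\omega_0\omega_k=\int e^{ik\lambda}dG_Q$. For a Borel function $g$ bounded away from $0$ and $\infty$, set
$$
J_g(Q)=-h(Q)+\frac12\int\log(2\pi g)\,d\mm+\frac12\int\frac{dG_Q}{g},
$$
and set $J_g=\infty$ at all other $Q$. We shall use the theorem of \cite{DV} in the following form: \emph{for a Gaussian sequence with a continuous positive spectral density $g$, the LDP holds with the good rate function $J_g$.}

\subsection{Large deviations principle}
Our first theorem allows arbitrary jumps.

\begin{thm}\label{t1}
Under condition {\rm(1)}, $R_n(X)$ satisfies the LDP with a good rate function.
\end{thm}

The next two theorems allow arbitrary bounded behavior at the origin.

\begin{thm}\label{t2}
Assume {\rm(2)}, and let $f$ be bounded and not resonant; for instance, let $f$ be bounded and continuous off the origin. Then $R_n(X)$ satisfies the LDP if and only if $v_n$ converges.
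\end{thm}

\begin{thm}\label{t3}
Assume {\rm(2)}, $0<\inf f\le\sup f<\infty$ and $v_n\to\sigma^2$. Then $R_n(X)$ satisfies the LDP with the rate function
\begin{equation}\label{rate}
J_{f^*}(Q)+\frac{(\ee_Q\omega_0)^2}{2}\Big(\frac1{\sigma^2}-\frac1{f^*(0)}\Big)
\end{equation}
if and only if $f$ is not resonant. Here \eqref{rate} is read as $\infty$ when $J_{f^*}(Q)=\infty$.
\end{thm}

\begin{rem}
If $f$ also has a limit at $0$, then $\sigma^2=f^*(0)$ and \eqref{rate} is the Donsker--Varadhan functional $J_{f^*}$. For resonant $f$ of this kind the LDP still holds, by Theorem \ref{t1}. Its rate function is at least $J_{f^*}$, and is strictly larger at some $Q$.
\end{rem}

Write $(\nabla\omega)_k=\omega_k-\omega_{k-1}$, and let $\nabla Q$ be the image of $Q$ under this map.

\begin{thm}\label{t4}
Assume {\rm(2)} and {\rm(3)}. Then $R_n(\nabla X)$ satisfies the LDP with a good rate function $\tilde I$. The sequence $R_n(X)$ satisfies the weak LDP with rate function equal to $\tilde I(\nabla Q)$ at stationary $Q$, and to $\infty$ elsewhere.
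\end{thm}

This rate function is invariant under adding a constant to the sequence, so it is not good. Our last theorem shows that the one-sided limits at nonzero frequencies cannot be dispensed with.

\begin{thm}\label{t5}
There is a Gaussian sequence for which $R_n(X)$ does not satisfy the LDP, although $f$ is an indicator function which vanishes near $0$ and has one-sided limits at every point except $\pm2\pi/3$.
\end{thm}

\begin{rem}
We do not obtain a criterion covering every bounded $f$, nor a closed formula for the rate function in the resonant case.
\end{rem}

\subsection{Applications}
Theorem \ref{t1} covers every transfer function of bounded variation. Examples are ideal band-pass filters and the discrete Hilbert transform $a_l=1/l$ $(l\ne0)$, applied to Gaussian or Bernoulli noise. Theorem \ref{t4} covers fractional Gaussian noise with Hurst index above $1/2$ and Gaussian ARFIMA models with long memory. For a band-limited signal in white noise, the answer depends on the arithmetic of the cutoff.

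\begin{prop}
Let $X$ be Gaussian with $f=1+1_{[-a,a]}$, where $0<a<\pi$. The LDP holds for every $a$. Its rate function is $J_f$ if and only if $a/\pi$ is irrational.
\end{prop}

Indeed, here $f^*=f$ and $U=\{-a\}$, so Theorems \ref{t1} and \ref{t3} apply.

\section{Some preparations and auxiliary results}

\subsection{Local rates and exponential approximation}
Let $d$ be the Wasserstein distance on $\mathcal M$ for the metric $\sum_j2^{-|j|-2}(|\omega_j-\omega'_j|\wedge1)$, and let $B(Q,\eps)$ be its open balls. Finite sequences are extended by zero. We write $|x|$ for the $\ell^2$ norm and $\|x\|_n^2=n^{-1}\sum_{k=1}^n|x_k|^2$. Then
\begin{equation}\label{lip}
d(R_n(x),R_n(y))\le\frac1n\sum_{k=1}^n|x_k-y_k|\wedge1\le\|x-y\|_n .
\end{equation}
Any other extension of $x$ outside $[1,n]$, such as the periodic one, moves the empirical process by $O(1/n)$. The choice of extension is therefore immaterial. Define
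$$
\ul(Q)=-\lim_{\eps\downarrow0}\limsup_{n\to\infty}\frac1n\log\pp\big(R_n(X)\in B(Q,\eps)\big),
$$
and define $\ol\ge\ul$ in the same way with $\liminf$. Both are infinite at nonstationary $Q$.

We use the following facts from \cite[Theorems 4.1.11, 4.1.18, 4.2.16 and Lemma 1.2.18]{DZ}. The equality $\ul=\ol$ implies the weak LDP with this rate function, and it is implied by the LDP. A sequence having exponentially good approximations that satisfy the LDP itself satisfies the weak LDP. A weak LDP and exponential tightness give the LDP with a good rate function.

The next estimate is due to Wu \cite{Wu}; see also \cite[Lemma 4.3]{DGW}.

\begin{lem}\label{quad}
There is $c>0$ such that, for every linear $S:\ell^2(\zz)\to\mathbb C^n$ of norm at most $\beta$,
$$
\pp(\|S\xi\|_n>t\beta)\le e^{n(1-ct^2)},\qquad t>0.
$$
\end{lem}
\begin{proof}
We have $\ee e^{s\xi_0}\le e^{Ks^2/2}$ for some $K$ and all $s\in\rr$. Take $s=1/(2K\beta^2)$ and an independent standard Gaussian vector $g\in\rr^{2n}$. Then
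$\ee e^{s|S\xi|^2/2}=\ee e^{\sqrt s\la S^*g,\xi\ra}\le\ee e^{|g|^2/4}=2^n$.
Markov's inequality finishes the proof.
\end{proof}

The sets $\mathcal K_t=\{Q:\sup_j\ee_Q\omega_j^2\le t^2\}$ are compact. Thus, for bounded $A$, Lemma \ref{quad} shows that $R_n(A\xi)$ is exponentially tight and that
\begin{equation}\label{coer}
\ul(Q)\ge c\|A\|_\infty^{-2}\,\ee_Q\omega_0^2-1 .
\end{equation}
By \eqref{lip}, it also shows that uniform approximations of $A$ give exponentially good approximations of $R_n(A\xi)$. Consequently,
\begin{equation}\label{closed}
\text{the bounded $A$ for which the LDP holds form a closed subset of $L^\infty(\TT)$.}
\end{equation}

\subsection{Truncated Hilbert transforms}
Fix a smooth even $\chi:\rr\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $m\ge1$, let $A_m$ be the filter with coefficients $a_l\chi(l/m)$, and $D_m$ the filter with coefficients $(1-\chi(l/m))/l$. Let $\mathcal Hg(t)={\rm p.v.}\int g(s)(t-s)^{-1}ds$. This operator has norm $\pi$ on $L^2(\rr)$.

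\begin{lem}\label{hil}
{\rm(a)} On $\ell^2$ we have $\|A_m\|\le C\|A\|_\infty$ and $\|D_m\|\le C$. Moreover $\|D_m\nabla v\|_\infty\le C\|v\|_\infty/m$.

{\rm(b)} If $G$ is a compactly supported step function, then $t\mapsto(D_mG(\cdot/N))_{\lceil Nt\rceil}$ tends to $\mathcal HG$ in $L^2(0,1]$ as $m/N\to0$.
\end{lem}
\begin{proof}
Multiplying the coefficients by $\chi(l/m)$ convolves the multiplier with a kernel whose $L^1$ norm is bounded uniformly in $m$, by Poisson summation. The sawtooth function $\sum_{l\ne0}e^{-il\lambda}/l$ is bounded, and the coefficients of $D_m$ have total variation $O(1/m)$. This gives (a).

For (b), take $G=1_{(a,b]}$. The coefficients of $D_m$ are odd, so the value at $k$ is the difference of their partial sums from $1$ up to $|k-aN|+O(1)$ and up to $|k-bN|+O(1)$. For $k=\lceil Nt\rceil$ and $t\ne a,b$, this tends to $\log|(t-a)/(t-b)|=\mathcal HG(t)$. It is bounded by $C(1+|\log|t-a||+|\log|t-b||)$, so dominated convergence applies.
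\end{proof}

\subsection{Toeplitz matrices}
Let $T_n(f)$ be the covariance matrix of $(X_1,\dots,X_n)$, and write $\hat y(\lambda)=\sum y_ke^{-ik\lambda}$. If $\inf f>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ext}
\la x,T_n(f)^{-1}x\ra\le\int\frac{|\hat y|^2}{f}\,d\mm\qquad\text{whenever $y\in\ell^2(\zz)$ and $y=x$ on $[1,n]$.}
\end{equation}
In particular $T_n(f)^{-1}\le T_n(1/f)$. If $f$ is also bounded, equality in \eqref{ext} is attained at $\hat y=f\hat w$ with $w=T_n(f)^{-1}x$. In that case Szeg\H{o}'s theorem gives $n^{-1}\log\det T_n(f)\to\int\log f\,d\mm$.

\begin{lem}\label{ones}
If $0<\inf f\le\sup f<\infty$ and $v_n\to\sigma^2$, then $\|T_n(f)^{-1}\one-\sigma^{-2}\one\|_n\to0$, where $\one=(1,\dots,1)$.
\end{lem}
\begin{proof}
Let $S_k=X_1+\dots+X_k$ and $\phi_n(t)={\rm Cov}(X_{\lceil nt\rceil},S_n)$ for $t\in\rr$. The sequence ${\rm Cov}(X_k,S_n)$ is the image of $1_{[1,n]}$ under the multiplier $f$. Hence $\|\phi_n\|_2\le\|f\|_\infty$ and $\|\phi_n(\cdot+s)-\phi_n\|_2^2\le2|s|\|f\|^2_\infty$. So $(\phi_n)$ is relatively compact in $L^2(0,1]$.

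Since $2\,{\rm Cov}(S_k,S_n)=kv_k+nv_n-(n-k)v_{n-k}$, we have $\int_0^t\phi_n\to\sigma^2t$ for $t\le1$. Therefore $\|T_n(f)\one-\sigma^2\one\|_n\to0$. Now apply the uniformly bounded operators $T_n(f)^{-1}$.
\end{proof}

\subsection{Slow signals with a prescribed distribution}
The following lemma realizes a martingale on widely separated frequencies, a device used by Bourgain \cite{Bo} in another setting.

\begin{lem}\label{slow}
Let $\nu$ be a centered law on $\rr$ with finite variance. There are real trigonometric polynomials $\mathcal P$ on tori $\TT^r$ whose distributions approximate $\nu$ in the quadratic Wasserstein distance, and which have the following property.

Let $\mathcal G\subset\TT$ be symmetric, with positive measure in every interval $(0,\delta)$. Then there are arbitrarily small $\mu_1,\dots,\mu_r>0$ such that $\mu_1,\dots,\mu_r,2\pi$ are rationally independent and all frequencies of $k\mapsto\mathcal P(k\mu_1,\dots,k\mu_r)$ lie in $\mathcal G$.
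\end{lem}
\begin{proof}
By It\^o's representation theorem, $\nu$ is approximated by the laws of finite sums $\sum_l\psi_l(\eta_1,\dots,\eta_{l-1})\eta_l$, with $\psi_l$ bounded and continuous and the $\eta_l$ independent standard Gaussian variables. Replace each $\eta_l$ by $\sqrt{2/K}$ times a sum of $K$ cosines of new independent uniform angles. As $K\to\infty$, the laws and second moments converge. Approximating the coefficients uniformly, we obtain polynomials
$$
\mathcal P=\sum_{j=1}^rg_j(\vartheta_1,\dots,\vartheta_{j-1})\cos\vartheta_j .
$$
Their frequencies have the form $\pm(\mu_j+\sum_{i<j}n_i\mu_i)$. Let $D$ bound both the number of monomials and the sums $\sum|n_i|$.

By the Lebesgue density theorem, choose intervals $\Delta_r,\dots,\Delta_1\subset(0,\delta)$, in this order, such that
$$
|\Delta_j\setminus\mathcal G|<|\Delta_j|/(4D),\qquad \Delta_i\subset\big(0,|\Delta_j|/(4D)\big)\quad(i<j).
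$$
Then choose $\mu_1,\dots,\mu_r$, in this order, with $\mu_j$ in the middle half of $\Delta_j$. At step $j$, the conditions $\mu_j+\sum_{i<j}n_i\mu_i\in\mathcal G$ exclude a set of measure less than $|\Delta_j|/4$. Rational independence excludes only a countable set.
\end{proof}

\subsection{Lifting of empirical processes}
The last tool is a finite form of Kamae's lifting of generic points \cite{Ka}. It is proved in the Appendix.

\begin{lem}\label{lift}
Let $(\omega,\zeta)$ be jointly stationary with $|\zeta_k|\le M$. Suppose that $x^n\in\rr^n$ and that $R_n(x^n)$ tends to the law of $\omega$ along a subsequence. Then there are $z^n\in[-M,M]^n$ such that the joint empirical process of $(x^n,z^n)$ tends to the law of $(\omega,\zeta)$ along that subsequence.
\end{lem}

\section{Proof of Theorem \ref{t1}}

A function satisfying (1) is a uniform limit of step functions. Almost everywhere, a step function is a continuous function plus a linear combination of translates of the sawtooth function. Approximate the continuous part by trigonometric polynomials, and take real parts of the coefficients. By \eqref{closed}, we may then assume that
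$$
a_l=\frac1l\sum_{j=1}^r\beta_je^{il\lambda_j},\qquad|l|\ge l_0 .
$$
Write $y^j_k=e^{-ik\lambda_j}y_k$. For $m\ge2l_0$ we have
\begin{equation}\label{split}
(Ay)_k=(A_my)_k+\sum_j\beta_je^{ik\lambda_j}(D_my^j)_k .
\end{equation}
In view of exponential tightness, it suffices to prove the following proposition, which gives $\ol\le\ul$.

\begin{prop}
For every $Q$ and $\eps>0$,
$$
\liminf_{N\to\infty}\frac1N\log\pp\big(R_N(X)\in B(Q,2\eps)\big)\ge s:=\limsup_{n\to\infty}\frac1n\log\pp\big(R_n(X)\in B(Q,\eps)\big).
$$
\end{prop}

Assume $s>-\infty$ and fix $\kappa\in(0,\frac14)$. In this section $C$ depends only on $A$ and $\chi$. The parameters will be chosen in the order $K,M,g,q,\delta,\tau,n,N$.

\subsection{Macroscopic profiles}
Let $\Lambda^n=(-Kn,Kn]\cap\zz$, where $K\ge2$ is an integer. For $n\ge l_0$, the map sending $\xi$ to $A(\xi1_{\zz\setminus\Lambda^n})$, restricted to $[1,n]$, has squared norm at most
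$n\sum_{|l|\ge(K-1)n}a_l^2\le C/K$.
By Lemma \ref{quad} and Gaussian integrability, we can choose $K$ and then $M$ so that, for all large $n$,
\begin{equation}\label{cut}
\pp\big(\|X-A(\xi1_{\Lambda^n})\|_n>\kappa\big)+\pp\big(|\xi1_{\Lambda^n}|^2>Mn\big)\le e^{(s-1)n}.
\end{equation}
Let $E_n$ be the set of $x\in\rr^{\Lambda^n}$ with $|x|^2\le Mn$ and $R_n(Ax)\in B(Q,\eps+\kappa)$. Then $\limsup n^{-1}\log\pp(\xi1_{\Lambda^n}\in E_n)\ge s$.

For $x\in E_n$, the profile $t\mapsto(x^j_{\lceil nt\rceil})_{j\le r}$ lies in a fixed weakly compact subset of $L^2((-K,K])^r$. By a finite covering argument, this subset has a point $g=(g_j)$ with the following property: restricting the profile to any weak neighborhood of $g$ keeps the above upper limit at least $s$.

On bounded sets, weak convergence implies uniform convergence of primitives. Put $g^n_{j,k}=n\int_{(k-1)/n}^{k/n}g_j$. For $\tau>0$, let $E_n^\tau$ be the set of $x\in E_n$ such that
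\begin{equation}\label{adm}
\Big|\sum_{k\in\Delta}(x^j_k-g^n_{j,k})\Big|\le\tau n
\end{equation}
for all $j$ and all intervals $\Delta\subset\Lambda^n$. We conclude that
\begin{equation}\label{Etau}
\limsup_{n\to\infty}\frac1n\log\pp(\xi1_{\Lambda^n}\in E_n^\tau)\ge s\qquad\text{for every }\tau>0.
\end{equation}

Choose an integer $q$ and step functions $G_j,Z_j$ on $(-K,K]$, within $\kappa$ of $g_j$ and $\mathcal Hg_j$ respectively in $L^2(-K,K]$. We take them to have constant values $G_{ij},Z_{ij}$ on each interval $(\frac{i-1}q,\frac iq]$, $-Kq<i\le Kq$. Then $\mathcal HG_j$ is within $(\pi+1)\kappa$ of $Z_j$ in $L^2(0,1]$. By Lemma \ref{hil}(b), there is $\delta\in(0,\kappa/q)$ such that
\begin{equation}\label{far}
\|D_mG_j(\cdot/N)-Z_j(\cdot/N)\|_N\le C\kappa\qquad\text{whenever }1\le m\le\delta N.
\end{equation}
From now on $m=\delta n$.

\subsection{Blocks and dilation}
Put $\Lambda^n_i=\{k:\frac{i-1}q<\frac kn\le\frac iq\}$. Call $x\in\rr^{\Lambda_i^n}$ \emph{admissible} if \eqref{adm} holds for all $j$ and all intervals $\Delta\subset\Lambda^n_i$. For such $x$ define
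$$
\Psi_i(x)_k=(A_mx)_k+{\rm Re}\sum_j\beta_jZ_{ij}e^{ik\lambda_j},\qquad k\in\Lambda^n_i,
$$
and let $\mu_i(x)$ be the empirical process of $\Psi_i(x)$ over $\Lambda_i^n$.

Let $\mathcal B=\{p\in\zz:\max_j|e^{ip\lambda_j}-1|\le\tau\}$. For $N\ge n$, a \emph{tiling} is a family of disjoint tiles $\Lambda^n_i+p\subset\Lambda_i^N$, with $p\in\mathcal B$, which covers all but a fraction $\tau$ of each $\Lambda_i^N$. For $N=n$ there is the trivial tiling with $p=0$. The set $\mathcal B$ has bounded gaps, by recurrence of rotations on a torus. Hence, if $n$ is large, tilings exist for all sufficiently large $N$.

Fix $b$ with $\pp(|\xi_0|\le b)\ge\frac12$. Call $y\in\rr^{\Lambda^N}$ \emph{adapted} if $|y_k|\le b$ at uncovered sites and, for each tile $\Lambda^n_i+p$, the block $(y_{k+p})_{k\in\Lambda^n_i}$ is admissible.

\begin{lem}\label{dil}
If $\tau$ is small enough and then $n$ is large enough, every adapted $y$ satisfies
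$$
d\Big(R_N(Ay),\frac1q\sum_{i=1}^q\bar\mu_i\Big)\le C\kappa,
$$
where $\bar\mu_i$ is the average of $\mu_i$ over the blocks of $y$ in $\Lambda^N_i$.
\end{lem}
\begin{proof}
Let $x$ be the block on a tile $\Lambda_i^n+p$. By \eqref{adm}, the mean $\gamma$ of $x^j-g_j^n$ over $\Lambda^n_i$ satisfies $|\gamma|\le2\tau q$. The partial sums $v$ of $x^j-g^n_j-\gamma$ are bounded by $2\tau n$ and vanish at the last site. On this tile,
$$
y^j_{k+p}=e^{-ip\lambda_j}\big(G_{ij}+(g^n_{j,k}-G_{ij})+\gamma+(\nabla v)_k\big).
$$
For large $n$ we have $\sum_i\sum_{k\in\Lambda^n_i}|g^n_{j,k}-G_{ij}|^2\le2\kappa^2n$. Each $\Lambda_i^N$ contains at most $2N/n$ tiles. Putting the tiles together gives
$$
y^j=G_j(\cdot/N)+e+\nabla\tilde v,\qquad\|\tilde v\|_\infty\le2\tau n,\qquad |e|^2\le N(C\kappa^2+C'\tau).
$$
Here $C'$ depends only on the quantities chosen before $\tau$, and $e$ includes the uncovered sites. By Lemma \ref{hil}(a) and \eqref{far}, for small $\tau$,
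$$
\|D_my^j-Z_j(\cdot/N)\|_N\le C\kappa+C\sqrt{C'\tau}+C\tau/\delta\le C\kappa.
$$

Next, $(A_my)_{k+p}=(A_mx)_k$ unless $k$ is within $m$ of an end of $\Lambda^n_i$. These exceptions make up a fraction at most $3\delta q\le3\kappa$ of the tile. Also $|e^{i(k+p)\lambda_j}-e^{ik\lambda_j}|\le\tau$. By \eqref{split}, the average of
$$
|(Ay)_{k+p}-\Psi_i(x)_k|\wedge1
$$
over the covered sites of $[1,N]$ is thus at most $C\kappa$. Now use \eqref{lip}. The uncovered sites and the ends of the tiles contribute $O(\tau+q/n)$.
\end{proof}

\subsection{Completion of the proof}
Fix $\tau$ as in Lemma \ref{dil}, with $2K\tau\le\kappa$. For $x\in E^\tau_n$, the measures $\mu_i(x|_{\Lambda^n_i})$ lie in a compact set $\mathcal K_t$ independent of $n$, by Lemma \ref{hil}(a). Partition $\mathcal K_t$ into finitely many Borel cells of diameter at most $\kappa$. There is $E_n'\subset E_n^\tau$, carrying a fixed positive fraction of its probability, on which each of $\mu_1,\dots,\mu_q$ stays in a single cell. By \eqref{Etau}, fix a large $n$ with
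$$
(n-q)^{-1}\log\pp(\xi1_{\Lambda^n}\in E_n')\ge s-\kappa.
$$

Let $\mathcal C_i$ be the set of admissible blocks on $\Lambda^n_i$; when $1\le i\le q$, require also that $\mu_i$ lie in the selected cell. Let $p_i$ be the probability that $\xi|_{\Lambda^n_i}\in\mathcal C_i$. Since $E_n'\subset\prod_i\mathcal C_i$, independence gives $\prod_ip_i\ge\pp(\xi1_{\Lambda^n}\in E_n')$.

For large $N$ fix a tiling. Let $F_N$ be the event that $\xi1_{\Lambda^N}$ is adapted and that all its blocks in $\Lambda^N_i$ belong to $\mathcal C_i$, for every $i$. There are at most $|\Lambda^N_i|/|\Lambda^n_i|$ such blocks, and $q|\Lambda^n_i|\ge n-q$. Hence
$$
\liminf_{N\to\infty}\frac1N\log\pp(F_N)\ge\frac1{n-q}\sum_i\log p_i-2K\tau\log2\ge s-2\kappa.
$$
Apply Lemma \ref{dil} to one element of $E'_n$, with the trivial tiling, and also to $\xi1_{\Lambda^N}$ on $F_N$. This shows that $R_N(A(\xi1_{\Lambda^N}))\in B(Q,\eps+C\kappa)$ on $F_N$. By \eqref{cut} at scale $N$,
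$$
\pp\big(R_N(X)\in B(Q,\eps+C\kappa)\big)\ge\pp(F_N)-e^{(s-1)N}.
$$
Letting $\kappa\to0$ proves the proposition and the theorem. \qed

\section{Proofs of Theorems \ref{t2} and \ref{t3}}

Until Section 5.4 we work under the hypotheses of Theorem \ref{t3}. Write $T_n=T_n(f)$, and let $\rho_n^f$ be the density of $(X_1,\dots,X_n)$.

\subsection{Upper bound and centering}
If $g\ge f^*$ is continuous and even, then $\rho_n^f\le(\det T_n(g)/\det T_n)^{1/2}\rho_n^g$. The theorems of Donsker--Varadhan and Szeg\H{o} give $\ul\ge J_g-\frac12\int\log(g/f)\,d\mm$. Letting $g\downarrow f^*$, we obtain
\begin{equation}\label{upper}
\ul\ge J_{f^*}.
\end{equation}

Let $Q$ be stationary and centered with finite variance, and let $Q^a$ be its translate by the constant $a$. We have
$$
\rho_n^f(y+a\one)=\rho_n^f(y)\exp\big(-a\la y,T_n^{-1}\one\ra-\tfrac12a^2\la\one,T_n^{-1}\one\ra\big).
$$
Suppose $\|y\|_n\le M$ and $R_n(y)\in B(Q,\eps)$. By uniform integrability, the mean of $y$ tends to zero uniformly as $\eps\to0$. By Lemma \ref{ones}, the exponent is then $-n(a^2/(2\sigma^2)+o(1))$, as $n\to\infty$ and then $\eps\to0$. Lemma \ref{quad} removes the restriction on $\|y\|_n$ as $M\to\infty$. Thus
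$$
\ul(Q^a)=\ul(Q)+\frac{a^2}{2\sigma^2},\qquad\ol(Q^a)=\ol(Q)+\frac{a^2}{2\sigma^2}.
$$
On the other hand, $J_{f^*}(Q^a)=J_{f^*}(Q)+a^2/(2f^*(0))$. It remains to show that $\ol\le J_{f^*}$ at all centered $Q$ when $f$ is not resonant, and that $\ul>J_{f^*}$ at some centered $Q$ when it is.

\subsection{The nonresonant case}
We first move the spectral atoms to the higher side of each jump.

\begin{lem}\label{detune}
Suppose $f$ is not resonant. Let $P$ be stationary and centered, with finite variance and finite entropy rate, and let $\kappa>0$. There is a centered stationary $P'$ with $d(P,P')\le\kappa$, $h(P')\ge h(P)-\kappa$ and
$$
\int\frac{dG_{P'}}{f_*}\le\int\frac{dG_P}{f^*}+\frac{G_P(\{0\})}{\inf f}+\kappa.
$$
\end{lem}
\begin{proof}
Choose a finite $V\subset U$ with $G_P(U\setminus V)$ small. Under $P$, write $\omega=Y+Z$, where $Z_k=\sum_{u\in\pm V}\zeta_ue^{iku}$ is the spectral component on $\pm V$. Since $f_*=f^*$ outside $\{0\}\cup\pm U$, we may arrange that
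\begin{equation}\label{Y}
\int\frac{dG_Y}{f_*}\le\int\frac{dG_Y}{f^*}+\frac{G_P(\{0\})}{\inf f}+\frac\kappa2.
\end{equation}

Let $\mathcal L=\{n\in\zz^V:\sum n_uu=0\pmod{2\pi}\}$. Its real span is a rational subspace. By nonresonance, this span contains no nonzero vector with nonnegative coordinates. Gordan's theorem therefore provides a strictly positive vector orthogonal to $\mathcal L$. By Kronecker's theorem, all real multiples of this vector lie in the closure of $\{(su)_{u\in V}:s\ge1\}$ in $\TT^V$. Hence, for every $\tau>0$, there is an integer $s\ge1$ with
$$
su=-t_u\pmod{2\pi},\qquad0<t_u<\tau\quad(u\in V).
$$
Put $t_{-u}=-t_u$.

Insert gaps of length $s$ into $\omega$. That is, set $\omega'_{b(L+s)+l}=\omega_{bL+l}$ for $b\in\zz$ and $0\le l<L$, and fill the other sites with independent standard Gaussian variables. Let $P'$ be the law of $\omega'$ after a uniform shift in $\{0,\dots,L+s-1\}$. It is centered and stationary, and
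$$
h(P')=\frac{Lh(P)+\frac s2\log(2\pi e)}{L+s}.
$$
As $L\to\infty$, we have $P'\to P$ and $h(P')\to h(P)$.

Let $Y'$ be obtained from $Y$ in the same way, with zeros in the gaps. Put $u'=u+t_u/(L+s)$ and $Z'_k=\sum_{u\in\pm V}\zeta_ue^{iku'}$. At the site $k=b(L+s)+l$,
$$
e^{i(bL+l)u}=e^{iku'}e^{-ilt_u/(L+s)}.
$$
After the common random shift, $\omega',Y',Z'$ are jointly stationary, and $\omega'-Y'-Z'$ has mean square at most $C_V\tau^2+o(1)$ as $L\to\infty$.

The covariances of $Y'$ converge to those of $Y$, so $G_{Y'}\to G_Y$ weakly. As $1/f_*$ is bounded and upper semicontinuous, $\limsup\int dG_{Y'}/f_*\le\int dG_Y/f_*$. Also $G_{Z'}=\sum_uG_P(\{u\})\delta_{u'}$ and $f_*(u')\to f^*(u)$. The cross spectral measure of $Y'$ and $Z'$ tends to zero in total variation, because $G_{Y'}(\{u'\})\to0$. Together with \eqref{Y}, this proves the lemma for small $\tau$ and large $L$.
\end{proof}

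Let $Q$ be centered with $J_{f^*}(Q)<\infty$, and fix a small $\kappa>0$. The constants in $O(\kappa)$ below depend only on $Q$ and $f$. The limit $\Theta$ of the ergodic averages of $\omega$ is centered. Choose a conditional expectation $\Theta'$ of $\Theta$, taking finitely many values $c_i$ with probabilities $p_i>0$, such that $\ee(\Theta-\Theta')^2\le\kappa$. Let $Q_i$ be the law of $(\omega_k-c_i)_k$ given $\Theta'=c_i$. These laws are centered and stationary, and
$$
h(Q)=\sum p_ih(Q_i),\qquad G_Q=\sum p_iG_{Q_i}+\Big(\sum p_ic_i^2\Big)\delta_0,\qquad\sum p_iG_{Q_i}(\{0\})\le\kappa.
$$

Let $P_i$ be obtained from $Q_i$ by Lemma \ref{detune}. The Fej\'er means of $1/f$ are bounded, with upper limit at most $1/f_*$ at every point. We can thus fix $L\ge1/\kappa$ such that, for all $i$,
\begin{equation}\label{fejer}
\frac1L\ee_{P_i}\la\omega,T_L(1/f)\omega\ra\le\int\frac{dG_{P_i}}{f_*}+\kappa.
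\end{equation}

Apply Lemma \ref{slow} to $\nu=\sum p_i\delta_{c_i}$. Take for $\mathcal G$ the set of Lebesgue points $\lambda$ of $1/f$ with $f(\lambda)>f^*(0)-\kappa$. We get a deterministic sequence $z_k=\mathcal P(k\mu_1,\dots,k\mu_r)$. With the $\mu_j$ small enough, it varies by at most $\kappa$ over $L$ consecutive steps. Give the block $(bL,(b+1)L]$ the type $i$ for which $c_i$ is nearest to $z_{bL}$.

By Weyl's equidistribution theorem, we can choose $\mathcal P$ so that:
\begin{itemize}
\item the limiting proportions of the types are as close as we wish to the $p_i$;
\item the limiting average of $|z_{bL}-c_i|$, where $i$ is the type of block $b$, is at most $\kappa$;
\item $\int\mathcal P^2\le\sum p_ic_i^2+\kappa$.
\end{itemize}
Fej\'er means converge at Lebesgue points, and the cross terms between distinct frequencies vanish in the limit. Hence
\begin{equation}\label{zcost}
\lim_{n\to\infty}\frac1n\la z,T_n(1/f)z\ra\le\frac{\sum p_ic_i^2+\kappa}{f^*(0)-\kappa}.
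\end{equation}

Let $Y$ have independent blocks, a block of type $i$ having the $L$-dimensional marginal of $P_i$. By the law of large numbers and \eqref{lip}, $R_n(Y+z)\in B(Q,C\kappa)$ with probability tending to one. By \eqref{ext}, the relative entropy $H_n$ of $Y+z$ with respect to $X$, on $[1,n]$, satisfies
$$
H_n\le-h(Y_1,\dots,Y_n)+\tfrac12\log\det(2\pi T_n)+\tfrac12\ee\la Y+z,T_n(1/f)(Y+z)\ra .
$$
The blocks are centered and independent, so the last expectation splits into the contribution of $z$ and those of the individual blocks. A block of type $i$ has entropy at least $Lh(P_i)$. Using Lemma \ref{detune}, \eqref{fejer} and \eqref{zcost}, we find
$$
\limsup_{n\to\infty}H_n/n\le J_{f^*}(Q)+O(\kappa).
$$
Finally apply the entropy inequality $\log\pp(X\in E)\ge-(H_n+\log2)/\pp(Y+z\in E)$, with $E=\{x:R_n(x)\in B(Q,C\kappa)\}$. Letting $\kappa\to0$ gives $\ol(Q)\le J_{f^*}(Q)$.

\subsection{The resonant case}
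Suppose $u_1+\dots+u_r=0$ in $\TT$, with $u_j\in U$. Necessarily $r\ge2$. Let $V=\{u_1,\dots,u_r\}$, and let $\zeta$ be Haar distributed on the group
$$
\Gamma=\Big\{\zeta\in\mathbb C^V:|\zeta_u|=1,\ \prod_{j=1}^r\zeta_{u_j}=1\Big\}.
$$
This group contains $(e^{iu})_{u\in V}$. With $\eta$ an independent standard Gaussian white noise, let $Q$ be the law of
$$
\omega_k=\eta_k+2{\rm Re}\sum_{u\in V}\zeta_ue^{iku}.
$$
Then $Q$ is stationary and centered, $h(Q)$ is finite, and $G_Q=\mm+\sum_{u\in\pm V}\delta_u$. Put $\mathcal E=\int dG_Q/f^*$.

\begin{lem}\label{gap}
There are $\kappa,\eps>0$ such that, for large $n$, $R_n(x)\in B(Q,\eps)$ implies $\la x,T_n^{-1}x\ra\ge n(\mathcal E+\kappa)$.
\end{lem}
\begin{proof}
Suppose not. By the equality case of \eqref{ext}, along a subsequence there are $y=y^n\in\ell^2(\zz)$ such that
$$
R_n(y)\to Q,\qquad\limsup\int\frac{dG_n}{f^*}\le\mathcal E,\qquad G_n:=\frac{|\hat y|^2}{n}\,\mm.
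$$
We may assume that $G_n$ converges weakly to some $G$. For every finite filter $p$, Parseval's identity and Fatou's lemma give $\int|p|^2dG\ge\int|p|^2dG_Q$. Hence $G\ge G_Q$. Lower semicontinuity of $1/f^*$ gives $\int dG/f^*\le\mathcal E$, so $G=G_Q$.

In particular $|y|^2/n\to\ee_Q\omega_0^2$. Thus $y$ has squared norm $o(n)$ outside $[1,n]$, and the empirical distributions of the $y_k^2$ are uniformly integrable.

Let $u\in V$ and $F=[u-\delta,u+\delta]$. Lower semicontinuity on the complement of $F$ gives $\limsup\int_FdG_n/f^*\le\int_FdG_Q/f^*$, while $G_n(F)\to G_Q(F)=1+O(\delta)$. Since $f(u-)<f(u+)=f^*(u)$, it follows that
\begin{equation}\label{side}
\lim_{\delta\to0}\limsup_nG_n([u-\delta,u])=0.
\end{equation}

Define $c^u_k=L^{-1}\sum_{l=0}^{L-1}e^{-i(k+l)u}y_{k+l}$. For $1\le k\le n$, let $b_k$ be a point of $\Gamma$ nearest to $(c^u_k)_{u\in V}$, and put $b_k=0$ for other $k$. In the rest of the proof, $o(n)$ refers to the limit $n\to\infty$ followed by $L\to\infty$.

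Under $Q$, the averages $L^{-1}\sum_{l<L}e^{-ilu}\omega_l$ tend to $\zeta_u$ in $L^2$. Multiplication by $(e^{-iku})_u$ preserves $\Gamma$. Therefore $|b^u-c^u|^2=o(n)$. Let $\Pi$ be the Fourier projection onto $[0,\pi/r]$. By \eqref{side} and the decay of the Dirichlet kernel, $|c^u-\Pi c^u|^2=o(n)$. Hence $|b^u-\Pi b^u|^2=o(n)$.

By the theorem of M.~Riesz, $\Pi$ is bounded on $\ell^r$ and $\ell^{2r}$. Since $|b^u_k|=1_{[1,n]}(k)$, interpolation gives $\sum_k|b^u_k-(\Pi b^u)_k|^r=o(n)$. H\"older's inequality now yields
$$
n=\sum_k\prod_{j=1}^rb_k^{u_j}=\sum_k\prod_{j=1}^r(\Pi b^{u_j})_k+o(n).
$$
The last sum is the value at $0$ of a convolution of $r$ functions in $L^2(\TT)$, each supported in $[0,\pi/r]$. This convolution is continuous and supported in $[0,\pi]$, so it vanishes at $0$. We have reached a contradiction.
\end{proof}

For $R_n(x)\in B(Q,\eps)$ and $0<t<1$, the lemma gives
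$$
\la x,T_n^{-1}x\ra\ge(1-t)n(\mathcal E+\kappa)+t|x|^2/\|f\|_\infty.
$$
Comparing $\rho_n^f$ with the density of white noise of variance $\|f\|_\infty/t$, as in the proof of \eqref{upper}, we get
$$
\ul(Q)\ge-h(Q)+\frac12\int\log(2\pi f)\,d\mm+\frac{1-t}2(\mathcal E+\kappa).
$$
Letting $t\to0$ gives $\ul(Q)\ge J_{f^*}(Q)+\kappa/2$. This completes the proof of Theorem \ref{t3}. \qed

\subsection{Proof of Theorem \ref{t2}}
If $v_n$ converges, Theorem \ref{t3} applies to $f+t$ for every $t>0$. Since $\sqrt{f+t}\to\sqrt f$ uniformly, \eqref{closed} gives the LDP for $f$.

Conversely, suppose the LDP holds. Truncating the $X_k$ at $\pm M$ changes the sample mean by at most $\|X\|_n^2/M$. By Lemma \ref{quad}, the truncated means are exponentially good approximations, so the sample mean satisfies a weak LDP on $\rr$. Its law is $N(0,v_n/n)$. Its two local rates at the point $1$ are $1/(2\limsup v_n)$ and $1/(2\liminf v_n)$, and they must agree. \qed

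\section{Proof of Theorem \ref{t4}}

Since $\varphi$ is monotone and integrable, $t\varphi(t)\to0$ as $t\to0$. The spectral density $|1-e^{i\lambda}|^2f(\lambda)$ of $\nabla X$ is therefore continuous at $0$, and Theorem \ref{t1} provides $\tilde I$. Continuity of $\nabla$ gives $\ul(Q)\ge\tilde I(\nabla Q)$.

Let $Q$ be stationary with $s=\tilde I(\nabla Q)<\infty$, and let $\omega$ have law $Q$. We must prove $\ol(Q)\le s$. Note that $\omega$ need not be integrable.

\subsection{Separating the low frequencies}
By \eqref{coer}, $\nabla\omega$ has finite variance. Let $\tilde G$ be its spectral measure, and put $\psi(\lambda)=|1-e^{i\lambda}|^2\varphi(|\lambda|)$, with $\psi(0)=0$. If $p$ is a real finite filter with $|p|^2\psi\le1$, then the spectral density of $p\nabla X$ is bounded by a constant independent of $p$. The contraction principle and \eqref{coer} give $\int|p|^2d\tilde G\le C(s+1)$. Approximating $1/\psi$ from below by such $|p|^2$, we see that $\tilde G(\{0\})=0$ and that $\nu=\tilde G/\psi$ is a finite measure.

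Let $\chi_\delta:\TT\to[0,1]$ be smooth and even, equal to $0$ on $[-\delta,\delta]$ and to $1$ outside $[-2\delta,2\delta]$. Apply the filter $\chi_\delta/(1-e^{-i\lambda})$ to $\nabla\omega$, and call the result $\omega^\delta$. Put $W=\omega-\omega^\delta$. As $\delta\to0$, dominated convergence and the monotonicity of $\varphi$ give
\begin{align*}
\ee(\omega^\delta_0)^2&\le\int_{|\lambda|\ge\delta}\varphi(|\lambda|)\,d\nu=o(\varphi(\delta)),\\
\ee(\nabla W)_0^2&\le\int_{|\lambda|\le2\delta}\psi\,d\nu=o(\delta^2\varphi(\delta)).
\end{align*}
Thus $W_0/\sqrt{\varphi(\delta)}\to0$ in probability. Choose $M_\delta=o(\sqrt{\varphi(\delta)})$ with $\pp(|W_0|>M_\delta)\to0$, and let $\zeta_k=(-M_\delta)\vee W_k\wedge M_\delta$. The law of $\omega^\delta+\zeta$ tends to $Q$, and
$$
e_\delta:=\frac{M_\delta^2+1+\delta^{-2}\ee(\nabla\zeta)_0^2}{\varphi(\delta)}\to0 .
$$
Condition (3) also implies
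\begin{equation}\label{phi}
\frac1{f(\lambda)+1}\le\frac C{\varphi(\delta)}\Big(1+\frac{|1-e^{i\lambda}|^2}{\delta^2}\Big).
\end{equation}

\subsection{Restoring the low frequencies}
Let $X',X'',Y$ be independent Gaussian sequences with spectral densities $\chi_\delta^2f$, $(1-\chi_\delta^2)f$ and $f+1$. Write $[x]^2=n^{-1}\la x,T_n(f+1)^{-1}x\ra$ and fix $\kappa\in(0,1)$.

In law, $X'$ is the image of $\nabla X$ under the smooth filter used to define $\omega^\delta$. Approximate this filter uniformly by finite ones and use Lemma \ref{quad}. For every neighborhood $\mathcal O$ of the law of $\omega^\delta$, we get
$$
\liminf_{n\to\infty}\frac1n\log\pp(R_n(X')\in\mathcal O)\ge-s.
$$
Since $T_n(\chi_\delta^2f)\le T_n(f+1)$, Lemma \ref{quad} allows us to add the constraint $[X']^2\le M_0$ to this event, where $M_0$ depends only on $s$.

Take $\delta$ so small that the law of $\omega^\delta+\zeta$ lies in $B(Q,\kappa)$. By Lemma \ref{lift}, \eqref{ext} and \eqref{phi}, we can choose $\mathcal O$ with the following property. For large $n$, each $x$ with $R_n(x)\in\mathcal O$ admits $z\in[-M_\delta,M_\delta]^n$ such that
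$$
R_n(x+z)\in B(Q,2\kappa),\qquad[z]^2\le Ce_\delta.
$$

For $0<t<1$, put $\gamma=\sqrt{1-t^2}$ and $\tilde X=\gamma(X'+X'')+tY$. This sequence has the law of $X+t\eta$, where $\eta$ is an independent standard white noise. Condition on $X'=x$, with $R_n(x)\in\mathcal O$ and $[x]^2\le M_0$, and set $y=z+(1-\gamma)x$. Then $[y]^2\le2(Ce_\delta+t^4M_0)$.

For small $t$ and $\delta$, each of the events $\{\|tY\|_n\le\kappa\}$ and $\{\|X''\|_n\le\kappa\}$ has probability at least $\frac12$. The Cameron--Martin inequality for symmetric sets gives
$$
\pp(\|tY-y\|_n\le\kappa,\ \|X''\|_n\le\kappa)\ge\tfrac14\exp\big(-n(Ce_\delta t^{-2}+M_0t^2)\big).
$$
On this event $\|\tilde X-(x+z)\|_n\le2\kappa$.

First choose $t$ so small that $M_0t^2\le\kappa$ and $\pp(\|t\eta\|_n>\kappa)\le e^{-(s+3)n}$. Then choose $\delta$ with $Ce_\delta\le\kappa t^2$. It follows that
$$
\liminf_{n\to\infty}\frac1n\log\pp\big(R_n(X)\in B(Q,5\kappa)\big)\ge-s-2\kappa.
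$$
As $\kappa$ is arbitrary, $\ol(Q)\le s$. \qed

\section{Proof of Theorem \ref{t5}}

Let $u=2\pi/3$ and $H=\bigcup_l(a_l,b_l)\subset(0,b)$, where $b_l/a_l\to\infty$ and $a_l/b_{l+1}\to\infty$. The number $b<1/10$ will be chosen last. Let $Z$ be circular complex Gaussian white noise with intensity $\mm$, and set
$$
c_k=\int_He^{ik\lambda}dZ(\lambda),\qquad X_k=2{\rm Re}(e^{iku}c_k).
$$
Then $f=1_{u+H}+1_{-u-H}$ has the properties stated in the theorem.

The function $\psi(w)=|w^3-1|^{1/3}$ is subharmonic and uniformly continuous on $\mathbb C$. It satisfies $\psi(0)=1$, $\psi(1)=0$ and
$$
\psi(w)\le1+|w|,\qquad|\psi(w)-\psi(w')|\le\tfrac1{20}+C_0|w-w'|.
$$
Put $\Sigma_n=n^{-1}\sum_{k=1}^n\psi(c_k)$. We have $\psi(c_k)=\psi(e^{iku}c_k)$, and $(e^{iku}c_k)$ is a smooth filter of $X$. Truncating both the filter and $\psi$ gives exponentially good approximations of $\Sigma_n$, by Lemma \ref{quad}. So the LDP for $R_n(X)$ would imply a weak LDP for $\Sigma_n\ge0$, and hence
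\begin{equation}\label{contra}
\limsup_{n\to\infty}\frac1n\log\pp(\Sigma_n\le\tfrac14)\le\liminf_{n\to\infty}\frac1n\log\pp(\Sigma_n<\tfrac12).
\end{equation}
We show that \eqref{contra} is false.

{\bf Step 1.} The functions $g(t)=\int\gamma(s)e^{its}ds$, with $\gamma\in C_c(0,\infty)$, are dense in $L^2(0,1)$. Indeed, a function orthogonal to them has an entire Fourier transform vanishing on a half-line. Fix such a $g$ with $\int_0^1\psi(g)<\frac1{20}$.

Let $n=\lfloor(a_lb_l)^{-1/2}\rfloor$. For large $l$, the spectrum of $(g(k/n))_k$ lies in $(a_l,b_l)$. This sequence is thus a Cameron--Martin shift of $(c_k)$, with squared norm proportional to $n$. Since $\ee|c_k|^2\le b/2$, there is $K$, independent of $b$, such that
$$
\pp\big(\|c-g(\cdot/n)\|_n\le\sqrt b\big)\ge\tfrac12e^{-Kn}.
$$
On this event $\Sigma_n\le\frac1{10}+C_0\sqrt b+o(1)$. For small $b$, the left side of \eqref{contra} is therefore at least $-K$.

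{\bf Step 2.} Now let $n=\lfloor(a_lb_{l+1})^{-1/2}\rfloor$. Project $Z$ onto the span of the functions $e^{-ik\lambda}1_H$, $1\le k\le n$. This gives a random $\phi\in L^2(H,\mm)$ with $c_k=\int_He^{ik\lambda}\phi\,d\mm$ for $1\le k\le n$, and $\|\phi\|_2^2$ is a sum of $n$ independent standard exponential variables. Choose $M$, depending only on $K$, such that $\pp(\|\phi\|_2^2>Mn)\le e^{-(K+1)n}$.

On the event $\|\phi\|_2^2\le Mn$, consider the entire function
$$
F(w)=\int_{H\cap[a_l,b]}e^{iw\lambda}\phi\,d\mm.
$$
It is bounded in the upper half-plane. We have $|c_k-F(k)|^2\le Mnb_{l+1}\to0$ for $1\le k\le n$. By Plancherel's theorem,
$$
\int_\rr|F(t+iy)|^2dt\le Mne^{-2a_ly}\quad(y\ge0),\qquad\int_\rr|F'(t)|^2dt\le Mnb^2.
$$
Since $na_l\to\infty$, for each $\eps>0$ the average of $\psi(F(t+i\eps n))$ over $t\in[0,n]$ tends to $\psi(0)=1$.

Let $w_\eps$ be the Poisson integral of $1_{[0,1]}$ at height $\eps$. The Poisson inequality for the bounded subharmonic function $\psi\circ F$ gives
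\begin{align*}
1-o(1)&\le\frac1n\int_\rr w_\eps(t/n)\psi(F(t))\,dt\\
&\le\frac1n\int_0^n\psi(F(t))\,dt+\|w_\eps-1_{[0,1]}\|_1+\sqrt M\,\|w_\eps-1_{[0,1]}\|_2 .
\end{align*}
Fix $\eps$ so that the last two terms add up to at most $\frac1{10}$. Comparing the integral with its Riemann sum, we get
$$
\Sigma_n\ge\tfrac9{10}-\tfrac1{20}-C_0b\sqrt M-o(1).
$$
This exceeds $\frac12$ when $b$ is small and $l$ is large. The right side of \eqref{contra} is therefore at most $-K-1$, which contradicts Step 1. \qed

\section{Appendix}

\begin{proof}[{\bf Proof of Lemma \ref{lift}}]
Fix $L$. Couple a uniformly chosen window of length $L$ of $x^n$ with $(\omega_1,\dots,\omega_L)$ so that their distance tends to zero in probability. Then attach $(\zeta_1,\dots,\zeta_L)$ by its conditional law given $(\omega_1,\dots,\omega_L)$. This defines a kernel $K_n$ from the windows to $[-M,M]^L$. The joint law of the window and the output of $K_n$ converges to the $L$-dimensional marginal of $(\omega,\zeta)$.

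Cut $[1,n]$ into segments of length $L^2$. In each segment, choose an independent uniform offset in $\{0,\dots,L-1\}$ and lay consecutive windows from that offset. On each such window draw $z$ from $K_n$, independently, and put $z=0$ at the remaining sites. Every window contained in a segment is used with probability $1/L$, and all but a fraction $O(1/L)$ of the windows are contained in a segment.

Let $\Phi$ be a bounded continuous local function. The empirical average of $\Phi$ along $(x^n,z)$ has expectation within $O_\Phi(1/L)+o(1)$ of $\ee\Phi(\omega,\zeta)$. Its variance tends to zero, by independence of the segments. Hence, for any finitely many such $\Phi$ and large $n$, some realization of $z$ has all these averages within $O(1/L)$ of their targets. A diagonal choice over $L$ and a countable convergence-determining family of functions completes the proof.
\end{proof}

\end{document}
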